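\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb,mathrsfs}
\usepackage[T1]{fontenc}

\newcommand{\sha}{\mathscr{A}}
\newcommand{\shc}{\mathscr{C}}
\newcommand{\shd}{\mathscr{D}}
\newcommand{\she}{\mathscr{E}}
\newcommand{\shg}{\mathscr{G}}
\newcommand{\shh}{\mathscr{H}}
\newcommand{\shl}{\mathscr{L}}
\newcommand{\shm}{\mathscr{M}}
\newcommand{\shn}{\mathscr{N}}
\newcommand{\sho}{\mathscr{O}}
\newcommand{\shr}{\mathscr{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\bD}{\boldsymbol{D}}
\newcommand{\Db}{\mathsf{D}^{\mathrm{b}}}
\newcommand{\DXS}{\shd_{X\times S/S}}
\newcommand{\OXS}{\sho_{X\times S}}
\newcommand{\pOS}{p^{-1}\sho_S}
\newcommand{\Rhom}{R\shh\!om}
\newcommand{\Ext}{\she\!xt}
\newcommand{\rd}{\mathrm{d}}
\newcommand{\ov}{\overline}
\DeclareMathOperator{\Char}{Char}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\DR}{DR}
\DeclareMathOperator{\Sol}{Sol}
\let\epsilon\varepsilon
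\let\leq\leqslant
\let\geq\geqslant

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\begin{document}
\title[A direct proof of relative perversity]{A direct proof of perversity for the de~Rham complex of mixed~twistor~$\mathscr{D}$-modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Monteiro Fernandes and Sabbah on the perversity of the de~Rham and solution complexes of a strict holonomic $\mathscr{D}_{X\times S/S}$-module, and in particular of a mixed twistor $\mathscr{D}$-module. The support condition comes from Cartan's Theorem~B on a small real torus, and coherence over $\mathscr{O}_S$ from the spectral projector of a compact operator. Elliptic pairs, duality of constructible complexes and Kashiwara's perversity theorem are not used.
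\end{abstract}

\maketitle

\section{Introduction}
Let $X$ and $S$ be complex manifolds, with $\dim X=n$, and let $p:X\times S\to S$ be the projection. If a vector bundle on $X\times S$ carries a flat connection relative to $p$, the Poincar\'e lemma with parameters reduces its de~Rham complex to a single sheaf, which is a holomorphic family of local systems on $X$. When $S$ is a point, Kashiwara \cite{Kas75} found what remains of this in the presence of singularities: for a holonomic $\shd_X$-module $\shm$, the shifted de~Rham and solution complexes $\DR\shm[n]$ and $\Sol\shm[n]$ are perverse.

Singularities and parameters occur together in the theory of twistor $\shd$-modules of Sabbah and Mochizuki \cite{Sab05,Moc11,Moc15}, where $S=\C^*$. Monteiro Fernandes and Sabbah defined perversity for complexes of $\pOS$-modules (see Definition~\ref{def:perv}) and obtained the following result, of which we give a simpler proof.

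\begin{theorem}[{\cite[Th.\,1.1]{MFS13}}]\label{th:twistor}
If a $\shd_{X\times\C^*/\C^*}$-module $\shm$ underlies a mixed twistor $\shd$-module, then $\DR\shm[n]$ and $\Sol\shm[n]$ are perverse complexes of $p^{-1}\sho_{\C^*}$-modules.
\end{theorem}

Behind it lies a statement valid for any $S$. A coherent module over the ring $\DXS$ of relative differential operators is \emph{holonomic} if its characteristic variety lies in $\Lambda\times S$ for some closed conic Lagrangian analytic subset $\Lambda$ of $T^*X$. It is \emph{strict} if it is flat over $\pOS$. We write $\bD$ for the duality functor of $\DXS$-modules.

\begin{theorem}\label{th:main}
Let $\shm$ be a holonomic $\DXS$-module. Assume that
\begin{enumerate}
\item[(a)] $\bD\shm$ is concentrated in degree zero, or that
\item[(b)] $\shm$ is strict.
\end{enumerate}
Then $\DR\shm[n]$ and $\Sol\shm[n]$ are $S$-$\C$-constructible and perverse.
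\end{theorem}

In \cite[Th.\,1.2]{MFS13} both $\shm$ and $\bD\shm$ are assumed to be strict modules, so either case contains that theorem. Case (b) was obtained later in \cite[Prop.\,2]{MFS19}.

The proof in \cite{MFS13} derives constructibility from the finiteness theorem for relative elliptic pairs \cite{SS94}, and the support condition from Kashiwara's theorem by specializing the parameter. For the cosupport condition it builds a duality for relative constructible complexes and compares it with $\bD$. The shortest argument that we know in the literature, \cite[Prop.\,1.15 \& 1.16]{MFS19}, gets both conditions by specialization. It still rests on the relative constructibility theory of \cite{MFS13}, hence on elliptic pairs, and on Kashiwara's theorem.

We argue directly on $X\times S$, and recover Kashiwara's theorem when $S$ is a point. There are two main points.
\begin{itemize}
\item
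A stratum of complex dimension $d$ contains small real tori of dimension $d$, and these are Stein compact sets. A de~Rham complex has no hypercohomology on such a torus beyond degree $n$. Since the torus has cohomology in degree $d$, the stalks vanish beyond degree $n-d$. This is the support condition.
\item
Restricting solutions from a ball to its centre is a quasi-isomorphism which factors through a complex of $\ell^1$-spaces. Lifting basis vectors gives a compact endomorphism of this complex, and its spectral projector cuts out a finite complex of vector bundles on $S$. This yields coherence.
\end{itemize}
Apart from textbook complex and functional analysis, we only quote the general facts on microsupports and coherent modules stated in \S\S\ref{sub:def}, \ref{sub:micro} and~\ref{sub:reminder}.

The general plan (propagation, compactness, local cohomology of $\sho$, exchange of $\DR$ and $\Sol$ by $\bD$) is that of the absolute case in \cite{Kas75} and \cite[\S11.3]{KS90}. The torus argument is a local analytic counterpart of the converse to Artin's vanishing theorem \cite[4.1.6]{BBD82}. The coherence criterion is a special case of the theorems of Kiehl--Verdier and Houzel \cite{KV71,Hou73} (see also \cite{Gar09}). Our proof of it descends from the method of Cartan--Serre and Schwartz, and a similar use of an operator $1-g$, with $g$ of trace class, is made in \cite{CS22}. Let us add that Fiorot and Monteiro Fernandes \cite[Th.\,4.1]{FMF18}, building on \cite{MFS13,MFS19}, have shown that $\DR\shm[n]$ is perverse for every holonomic $\shm$. We do not reprove this extension, which has no analogue for $\Sol\shm[n]$ (Example~\ref{ex}).

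\section{Relative constructibility on a product}

We denote by $p$ any projection to $S$. For $x\in X$ and for a stratum $X_\alpha$ of a stratification of $X$, we denote by $i_x$ and $i_\alpha$ the inclusions of $\{x\}\times S$ and $X_\alpha\times S$ in $X\times S$, and we set $d_\alpha=\dim_\C X_\alpha$.

\subsection{Perversity}\label{sub:def}
Let $\Lambda\subset T^*X$ be a closed conic Lagrangian analytic subset. There exists a complex $\mu$-stratification $(X_\alpha)$ of $X$ such that $\Lambda\subset\bigcup_\alpha T^*_{X_\alpha}X$ (see \cite[Def.\,8.3.19 \& \S8.5]{KS90}); we say that it is \emph{adapted} to $\Lambda$. In local coordinates $(x',x'')$ where $X_\alpha=\{x'=0\}$, the $\mu$-condition gives the following implication, for any sequence $(x'_k,x''_k;\xi'_k,\xi''_k)$ in $\Lambda$:
\begin{equation}\label{eq:mu}
(x'_k,x''_k,\xi''_k)\to(0,x'',\xi'')\ \text{ and }\ |x'_k|\,|\xi'_k|\to0\quad\Longrightarrow\quad\xi''=0.
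\end{equation}
(One applies it to this sequence and to $(0,x''_k;-\xi'_k,0)\in T^*_{X_\alpha}X$.)

A sheaf $H$ of $\pOS$-modules is \emph{$S$-locally constant} if it is locally of the form $p^{-1}G$ for an $\sho_S$-module $G$. This means that $p^{-1}p_*H\to H$ is an isomorphism on small products of balls, so it can be checked on the underlying sheaf of vector spaces.

\begin{definition}[{\cite[\S2]{MFS13}}]\label{def:perv}
An object $F$ of $\Db(\pOS)$ is \emph{$S$-$\C$-constructible} if, for some complex $\mu$-stratification $(X_\alpha)$, each $i_\alpha^{-1}F$ has $S$-locally constant cohomology and each $i_x^{-1}F$ has $\sho_S$-coherent cohomology. It is \emph{perverse} if in addition, for all $\alpha$ and all $x\in X_\alpha$,
\begin{align}
\shh^ji_x^{-1}F&=0\quad\text{for }j>-d_\alpha,\tag{Supp}\label{eq:supp}\\
\shh^ji_x^{!}F&=0\quad\text{for }j<d_\alpha.\tag{Cosupp}\label{eq:cosupp}
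\end{align}
\end{definition}

In \cite{MFS13} the strata are allowed to be subanalytic, and the microsupport $SS(F)$ is asked to be $\C^*$-conic instead. Our complexes will have this property too, by \eqref{eq:SS} below.

\subsection{Restriction to strata and to fibres}\label{sub:micro}
We need the following properties of a bounded complex $F$ of sheaves of vector spaces on a manifold $Y$. None of them involves a finiteness assumption on $F$.
\begin{enumerate}
\item[(S1)]
Let $i$ be the inclusion of the submanifold $\{y'=0\}$, in coordinates $(y',y'')$. If $(y'';\eta'')$ lies in $SS(i^{-1}F)$ or in $SS(i^!F)$, there is a sequence $(y'_k,y''_k;\eta'_k,\eta''_k)$ in $SS(F)$ with $(y'_k,y''_k,\eta''_k)\to(0,y'',\eta'')$ and $|y'_k|\,|\eta'_k|\to0$ \cite[Prop.\,6.2.4 \& Cor.\,6.4.4]{KS90}.
\item[(S2)]
If $Y=Z\times S$ and $SS(F)\subset T^*_ZZ\times T^*S$, the sheaves $\shh^jF$ are locally inverse images of sheaves on $S$ \cite[Prop.\,5.4.5]{KS90}.
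\item[(S3)]
Let $Y$ be an open ball centred at $0\in\C^n$ and set $\varphi(y)=|y|^2$. If $\rd\varphi(y)\notin SS(F)$ for all $y\neq0$, then $R\Gamma(\ov B,F)\to F_0$ is an isomorphism for every closed ball $\ov B\subset Y$ centred at $0$ \cite[Cor.\,5.4.19]{KS90}.
\item[(S4)]
With the same notation, if $\Lambda\subset T^*Y$ is closed, conic, analytic and Lagrangian, then $\rd\varphi(y)\notin\Lambda$ for all small $y\neq0$ \cite[Prop.\,8.3.12]{KS90}.
\end{enumerate}

\begin{lemma}\label{lem:micro}
Let $F\in\Db(\pOS)$ satisfy $SS(F)\subset\Lambda\times T^*S$, and let $(X_\alpha)$ be adapted to $\Lambda$.
\begin{enumerate}
\item\label{lem:micro1}
The complexes $i_\alpha^{-1}F$ and $i_\alpha^!F$ have $S$-locally constant cohomology.
\item\label{lem:micro2}
If $\ov B$ is a small enough closed coordinate ball centred at $x\in X$, then $R\Gamma(\ov B\times\{s\},F)\to F_{(x,s)}$ is an isomorphism for all $s\in S$.
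\end{enumerate}
\end{lemma}

\begin{proof}
By (S1) and \eqref{eq:mu}, the microsupports of $i_\alpha^{-1}F$ and $i_\alpha^!F$ lie in $T^*_{X_\alpha}X_\alpha\times T^*S$, and (S2) gives the first point. As $\Lambda$ is closed, (S1) also shows that $SS(F_{|X\times\{s\}})\subset\Lambda$ for every $s$. The second point then follows from (S4) and (S3), with a bound on the radius which does not depend on $s$.
\end{proof}

\subsection{A criterion for coherence}
Let $B\subset\C^n$ be an open ball centred at the origin. Consider, in a neighbourhood of $\ov B\times S$, a complex
\[
\shc=\bigl(\sho^{r_0}\xrightarrow{\ \rd\ }\sho^{r_1}\xrightarrow{\ \rd\ }\cdots\xrightarrow{\ \rd\ }\sho^{r_m}\bigr),\qquad\sho=\sho_{\C^n\times S},
\]
whose differentials are matrices of relative differential operators. It gives rise to two complexes of $\sho_S$-modules, $\sha=p_*(\shc_{|\ov B\times S})$ and $\shg=\shc_{|\{0\}\times S}$.

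\begin{proposition}\label{prop:coh}
If the restriction $\rho:\sha\to\shg$ is a quasi-isomorphism, then $\shg$ has $\sho_S$-coherent cohomology.
\end{proposition}

\begin{proof}
We work near a point $s_o\in S$. A sequence of germs of holomorphic functions along a compact set will be called \emph{bounded} if its terms are defined and uniformly bounded on a common neighbourhood of that set. This applies to the stalks at $s_o$ of $\sha$, of $\shg$, and of the acyclic complex $N$ given by
\[
N^j=\sha^j\oplus\shg^{j-1},\qquad\delta(\alpha,\gamma)=(\rd\alpha,\rho\alpha-\rd\gamma).
\]

\emph{Step 1: any bounded sequence of cocycles in $N_{s_o}$ is the image by $\delta$ of a bounded sequence.}
The space $N^j_{s_o}$ is the increasing union of the Banach spaces $N^j_l$ ($l\gg0$) of pairs which are holomorphic and bounded on the $1/l$-neighbourhoods of $\ov B\times\{s_o\}$ and of $(0,s_o)$. The map $\delta:N^j_l\to N^{j+1}_{l+1}$ is continuous. For fixed $k$, the cocycles in $N^{j+1}_k$ thus form a Banach space $Z$. By acyclicity, $Z$ is covered by the images of the Banach spaces
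\[
P_l=\{(v,w)\in Z\times N^j_l\mid v=\delta w\}.
\]
By Baire's theorem one of these images is not meagre. The corresponding map $P_l\to Z$ is then onto and open by the open mapping theorem, which proves the claim.

\smallskip
\emph{Step 2: a compact endomorphism.}
Choose $\epsilon_0>\cdots>\epsilon_m>0$ such that $B$ contains the closed polydisc of radius $\epsilon_0$. Let $E^j$ be the space of $r_j$-tuples of power series $\sum c_\nu x^\nu$ with $\sum|c_\nu|\epsilon_j^{|\nu|}<\infty$. It is an $\ell^1$-space, whose standard basis $(e_i)$ consists of the monomials $x^\nu/\epsilon_j^{|\nu|}$ in each component. Since the radii decrease, $\rd$ induces bounded operators $\rd(s):E^j\to E^{j+1}$, holomorphic in~$s$. Hence the sheaves $\she^j$ of holomorphic maps from $S$ to $E^j$ form a complex, and $\rho$ factors as
\[
\sha\xrightarrow{\ a\ }\she\xrightarrow{\ b\ }\shg.
\]

A bounded sequence $(v_i)$ in $N^k_{s_o}$ defines near $s_o$ an $\sho_S$-linear morphism
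\[
\she^j\longrightarrow N^k,\qquad\sum f_i(s)e_i\longmapsto\sum f_i(s)v_i,
\]
and we call such morphisms \emph{bounded}. The morphism $(0,b):\she^j\to N^{j+1}$ is bounded. If $w$ is bounded then so are $\delta w$, by Cauchy's inequalities, and $w\rd$, because $\|\rd(s)e_i\|$ is bounded uniformly in $i$ and in $s$ near $s_o$.

Starting from $w^j=0$ for $j>m$, we construct by descending induction bounded morphisms $w^j:\she^j\to N^j$ such that
\begin{equation}\label{eq:lift}
\delta w^j=w^{j+1}\rd+(0,b).
\end{equation}
The right-hand side is bounded. By \eqref{eq:lift} in degree $j+1$, its composite with $\delta$ is $(0,b\rd-\rd b)=0$. Step~1, applied to its values on the $e_i$, therefore provides $w^j$.

Write $w=(u,h)$. Then \eqref{eq:lift} says that $u:\she\to\sha$ is a morphism of complexes and that $\rho u=b+\rd h+h\rd$. We set $g=au:\she\to\she$. As the sequence $(u(e_i))$ is bounded, $u$ gives a holomorphic family of bounded operators $E^j\to H^\infty(B)^{r_j}$, where $H^\infty(B)$ is the space of bounded holomorphic functions on $B$. The restriction $H^\infty(B)^{r_j}\to E^j$ is compact by Cauchy's inequalities. So $g$ is given by a holomorphic family of compact operators $g(s)$ on $\bigoplus_jE^j$, commuting with $\rd(s)$.

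\smallskip
\emph{Step 3: the spectral projector.}
On cohomology sheaves, $\rho=ba$ is invertible and $g=a\rho^{-1}b$. On these sheaves, therefore, $b$ is onto, $b(1-g)=0$, and $1-g$ is the identity on $\ker b$. It follows that
\begin{equation}\label{eq:coker}
\shh^j\shg\simeq\coker\bigl(1-g:\shh^j\she\to\shh^j\she\bigr).
\end{equation}
Take a circle $\Gamma$ with centre $1$ and radius $<1$ which avoids the spectrum of $g(s_o)$. For $s$ near $s_o$, the Riesz projector
\[
\Pi(s)=\frac1{2\pi\mathrm{i}}\int_\Gamma(\lambda-g(s))^{-1}\,\rd\lambda
\]
is holomorphic in $s$ and commutes with $\rd(s)$ and $g(s)$. It has finite rank, since $g(s)$ is compact and $0$ lies outside $\Gamma$. Thus $\she=\shl\oplus\ker\Pi$ as a complex with an action of $g$, where $\shl=\Pi\she$ consists of locally free $\sho_S$-modules of finite rank. On $\ker\Pi$ the morphism $1-g$ is invertible, with inverse induced by $(1-g(s)+\Pi(s))^{-1}$. We may then replace $\she$ with $\shl$ in \eqref{eq:coker}, so $\shh^j\shg$ is coherent.
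\end{proof}

\section{Perversity for holonomic $\DXS$-modules}

\subsection{Coherent $\DXS$-modules}\label{sub:reminder}
We abbreviate $\DXS$ to $\shd$. For a coherent $\shd$-module $\shm$ one sets
\begin{gather*}
\DR\shm=\Rhom_\shd(\OXS,\shm),\qquad\Sol\shm=\Rhom_\shd(\shm,\OXS),\\
\bD\shm=\Rhom_\shd(\shm,\shd)\otimes_{\OXS}(\Omega^n_{X\times S/S})^{\otimes-1}[n].
\end{gather*}
The complex $\DR\shm$ is represented by $\Omega^\bullet_{X\times S/S}\otimes\shm$, which sits in degrees $0,\dots,n$. The following standard facts hold for any coherent $\shm$ (see \cite[\S III.1.3]{Sch85}, \cite[\S2]{SS94} and \cite[Appendix]{Kas03}).
\begin{enumerate}
\item[(D1)]
Locally, $\shm$ has a finite resolution by free $\shd$-modules of finite rank. By transposition, $\bD\bD\shm\simeq\shm$ and $\Sol\shm\simeq\DR\bD\shm$.
\item[(D2)]
$\Char\bD\shm=\Char\shm$.
\item[(D3)]
The ring $\shd_{X\times S}$ is flat over $\shd$, and $\Char(\shd_{X\times S}\otimes_\shd\shm)=\pi^{-1}\Char\shm$, where $\pi:T^*X\times T^*S\to T^*X\times S$ is the projection.
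\end{enumerate}
The microsupport of the solution complex of a coherent $\shd_{X\times S}$-module is its characteristic variety \cite[Th.\,11.3.3]{KS90}, so (D3) gives
\begin{equation}\label{eq:SS}
SS(\Sol\shm)=\pi^{-1}\Char\shm.
\end{equation}

\subsection{The case where the dual is a module}

\begin{proof}[Proof of Theorem \ref{th:main}\textup{(a)}]
By (D1) and (D2), $\shn=\bD\shm$ is a holonomic module which also satisfies (a), and $\DR\shm\simeq\Sol\shn$. By symmetry it is enough to treat
\[
F=\Sol\shm\simeq\DR\shn.
\]
Let $\Char\shm\subset\Lambda\times S$ and let $(X_\alpha)$ be adapted to $\Lambda$. Lemma~\ref{lem:micro} applies to $F$ by \eqref{eq:SS}. We fix $x\in X_\alpha$ and $s_o\in S$, and we set $d=d_\alpha$. All the conditions to be checked are local near $(x,s_o)$, so we may assume that $\shm$ and $\shn$ have finite free resolutions on $X\times S$.

\smallskip
\emph{Constructibility.}
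The cohomology of $i_\alpha^{-1}F$ is $S$-locally constant by Lemma \ref{lem:micro}\eqref{lem:micro1}. The resolution of $\shm$ represents $F$ by a complex $\shc$ as in Proposition~\ref{prop:coh}, where we take for $B$ a small ball centred at $x$. By Cartan's Theorem~B, the stalk of $\rho$ at any $s\in S$ is the morphism $R\Gamma(\ov B\times\{s\},F)\to F_{(x,s)}$. Hence $\rho$ is a quasi-isomorphism by Lemma~\ref{lem:micro}\eqref{lem:micro2}, and $i_x^{-1}F$ has coherent cohomology.

\smallskip
\emph{Support.}
Choose coordinates centred at $x$ in which $X_\alpha$ is defined by $x_{d+1}=\cdots=x_n=0$. For small $\epsilon>0$, consider the real $d$-dimensional torus
\[
K=\{|x_1|=\cdots=|x_d|=\epsilon,\ x_{d+1}=\cdots=x_n=0\}\times\{s_o\}.
\]
Products of annuli and discs form a basis of Stein neighbourhoods of $K$, so $\OXS$ has no higher cohomology on $K$. The same holds for $\shd$, which is a direct sum of copies of $\OXS$, because $K$ is compact. It then holds for $\shn$, by its finite free resolution. Since $F\simeq\Omega^\bullet_{X\times S/S}\otimes\shn$, we get
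\[
H^k(K,F)=0\quad\text{for }k>n.
\]
On the other hand, the sheaves $\shh^jF$ are constant on $K$, with stalks $\shh^jF_{(x,s_o)}$. If they are not all zero, let $q$ be the largest index of a nonzero one. The corner term of the spectral sequence $H^i(K,\shh^jF)\Rightarrow H^{i+j}(K,F)$ gives
\[
H^{d+q}(K,F)\simeq H^d(K,\shh^qF)\simeq\shh^qF_{(x,s_o)}\neq0.
\]
Therefore $q\leq n-d$, which is \eqref{eq:supp} for $F[n]$.

\smallskip
\emph{Cosupport.}
The local cohomology of $\OXS$ along a submanifold vanishes in degrees less than the codimension. Hence
\[
i_\alpha^!F\simeq i_\alpha^{-1}\Rhom_\shd(\shm,R\Gamma_{X_\alpha\times S}\OXS)
\]
lies in degrees $\geq n-d$. By Lemma~\ref{lem:micro}\eqref{lem:micro1}, its cohomology sheaves are locally of the form $p^{-1}G\simeq p^!G[-2d]$. If $\iota:\{x\}\times S\hookrightarrow X_\alpha\times S$ is the inclusion, then $p\iota=\mathrm{id}$, so $\iota^!p^{-1}G\simeq G[-2d]$. Thus $i_x^!F=\iota^!i_\alpha^!F$ lies in degrees $\geq n+d$, which is \eqref{eq:cosupp} for $F[n]$.
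\end{proof}

\subsection{The dual of a strict module}
At this point \cite[Th.\,1.2]{MFS13} is proved. To dispense with any assumption on the dual, we show that (b) implies (a). This implication is due to \cite[Cor.\,1.12]{MFS19}. As there, it comes from a form of Nakayama's lemma, which we obtain here by a counting argument.

\begin{lemma}\label{lem:Nak}
Let $\shn$ be a coherent left or right $\shd$-module and let $t$ be a holomorphic function on $S$. If $(t-c)\shn=\shn$ for every $c\in\C$, then $\shn=0$.
\end{lemma}

\begin{proof}
Suppose that $\shn\neq0$. Near a point of its support, choose a good filtration $(\shn_i)_{i\geq0}$ such that $\shn_0$ generates $\shn$. After shrinking, the support $Z$ of $\shn_0$ is a nonempty connected analytic set, so $t(Z)$ is a point or is uncountable.

If $t(Z)=\{c\}$, a power of $t-c$ locally kills $\shn_0$, hence $\shn$, which contradicts $(t-c)\shn=\shn$.

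Assume that $t(Z)$ is uncountable. On a coherent $\OXS$-module, the kernels of the various $t-c$ have disjoint supports, so by the Noetherian property only countably many are nonzero. We can thus find $c\in t(Z)$ such that $t-c$ is injective on every $\shn_{i+1}/\shn_i$, hence on $\shn/\shn_0$. Then $\shn_0=\shn_0\cap(t-c)\shn=(t-c)\shn_0$. This contradicts Nakayama's lemma at a point of $Z$ where $t=c$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}\textup{(b)}]
We show by induction on $\dim S$ that $\Ext^k_\shd(\shm,\shd)=0$ for $k\neq n$, which is (a). When $S$ is a point, this is the usual homological characterization of holonomic modules (\cite[Th.\,2.19]{Kas03} and Bernstein's inequality).

Otherwise let $t$ be a local coordinate on $S$, and let $c\in\C$. The ring $\shd_c=\shd/(t-c)\shd$ is that of relative differential operators over the base $\{t=c\}$, and $\shm_c=\shm/(t-c)\shm$ is a strict holonomic $\shd_c$-module. By strictness, a free resolution of $\shm$ reduces modulo $t-c$ to a free resolution of $\shm_c$. For $k\neq n$ we thus have
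\[
\Ext^k_\shd(\shm,\shd_c)\simeq\Ext^k_{\shd_c}(\shm_c,\shd_c)=0.
\]
The exact sequence $0\to\shd\xrightarrow{t-c}\shd\to\shd_c\to0$ now shows that $t-c$ is onto on $\Ext^k_\shd(\shm,\shd)$, and Lemma~\ref{lem:Nak} concludes the proof.
\end{proof}

\begin{example}\label{ex}
Some assumption is needed in Theorem~\ref{th:main}. Let $S=\C$ with coordinate $t$ and let $\shm=\OXS/t\OXS$, which is holonomic. Then $\bD\shm\simeq\shm[-1]$ and $\Sol\shm[n]\simeq\C_{X\times\{0\}}[n-1]$, so \eqref{eq:supp} fails on open strata.
\end{example}

\section{The case of mixed twistor $\shd$-modules}
Let $z$ be the coordinate on $\C$, and let $\shr_{X\times\C}$ be the ring generated by $\sho_{X\times\C}$ and the operators $z\partial_{x_i}$. Over $X\times\C^*$ it coincides with $\shd_{X\times\C^*/\C^*}$. The data of a mixed twistor $\shd$-module \cite{Moc15} include two $\shr_{X\times\C}$-modules, and their restrictions to $X\times\C^*$ are said to \emph{underlie} it.

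\begin{proof}[Proof of Theorem \ref{th:twistor}]
The weight filtration of $\shm$ is locally finite, and its graded pieces underlie pure polarizable twistor $\shd$-modules. These are strict and holonomic (see \cite[Prop.\,4.1.3]{Sab05} and \cite[\S17.1.1]{Moc11}). Both properties are stable under extensions, so Theorem~\ref{th:main}(b) applies to $\shm$ with $S=\C^*$.
\end{proof}

In particular, Mochizuki's duality theorem for mixed twistor $\shd$-modules, which \cite{MFS13} invokes at this stage, is not required.

\end{document}
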